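\documentclass[12pt,reqno,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainthmi}{Theorem I}
\newtheorem*{mainthmiia}{Theorem II A}
\newtheorem*{mainthmiib}{Theorem II B}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}

\title[Completely pointed modules]{A short proof of the classification of completely pointed $U_q(\mathfrak{sl}_{n+1})$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Futorny, Hartwig and Wilson showed that every infinite-dimensional irreducible completely pointed $U_q(\mathfrak{sl}_{n+1})$-module comes from the quantized Weyl algebra. We give a short proof under the same hypotheses. It treats highest weight, torsion free and intermediate modules together, by one rank two computation with the Chevalley generators.
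\end{abstract}
\maketitle

\section*{Introduction}
Let $\FF$ be a field of characteristic zero, closed under quadratic extensions, and fix $q\in\FF^\times$ which is not a root of unity. A weight module is \emph{completely pointed} if its nonzero weight spaces have dimension one. For simple Lie algebras, the infinite-dimensional irreducible modules of this kind were found by Benkart, Britten and Lemire (\cite{BBL}). Futorny, Hartwig and Wilson (\cite{FHW}) solved the same problem for $U_q(\mathfrak{sl}_{n+1})$. This paper gives a new proof of their three main theorems, whose numbering we keep. The first concerns Lusztig's root vectors $E_\alpha$.

\begin{mainthmi}
Every infinite-dimensional irreducible completely pointed $U_q(\mathfrak{sl}_{n+1})$-module $V$ extends to a $U_q(\mathfrak{gl}_{n+1})$-module in which
\[
E_{\ep_j-\ep_i}E_{\ep_i-\ep_j}\cdot v=[\bar K_i;1][\bar K_j;0]\cdot v
\]
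for all $v\in V$ and all $i\neq j$. In particular, $F_iE_i$ acts as $[\bar K_i;1][\bar K_{i+1};0]$.
\end{mainthmi}

For non-simple roots, the identity is stated in \cite{FHW} only on a certain subspace $V^+$ of $V$. The proof there sorts the root vectors into locally nilpotent and injective ones, and then separates three cases. Highest weight modules are handled by determinant computations, torsion free modules by a nonlinear system indexed by triples and quadruples of indices, and the remaining modules by a change of base and a further case analysis. Pedersen (\cite{P1,P2}) later studied all irreducible modules with finite-dimensional weight spaces over $\mathbb{C}$, using the parabolic induction of Fernando (\cite{F}) and the coherent families of Mathieu (\cite{M}).

Our proof uses none of these reductions. It has three steps.
\begin{enumerate}
\item The set of weights of $V$ contains arbitrarily large boxes.
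\item On a box, the Serre relations give linear recurrences for the eigenvalues of the rank one Casimir elements. Comparing four coefficients in one quadratic identity then gives the formula for $F_iE_i$ on the box.
\item Since $U_q(\mathfrak{gl}_{n+1})$ is Noetherian, a relation which holds on a large enough box holds on all of $V$.
\end{enumerate}

The other two theorems involve Hayashi's homomorphism $\pi$ (\cite{Hay}) from $U_q(\mathfrak{gl}_{n+1})$ to the quantized Weyl algebra $A^q_{n+1}$. We write $\pi^*W$ for the pullback of a module $W$.

\begin{mainthmiia}
If $W$ is an irreducible completely pointed $A^q_{n+1}$-module, then $\pi^*W$ is a direct sum of pairwise non-isomorphic irreducible completely pointed $U_q(\mathfrak{gl}_{n+1})$-modules. These remain irreducible and completely pointed over $U_q(\mathfrak{sl}_{n+1})$.
\end{mainthmiia}

\begin{mainthmiib}
Up to isomorphism, every infinite-dimensional irreducible completely pointed $U_q(\mathfrak{sl}_{n+1})$-module is one of the summands in Theorem II A, for a suitable $W$.
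\end{mainthmiib}

Several ingredients have appeared before, and we prove them in the form we need. Step (1) is a version of \cite[Lemma 3.1]{M}, whose quantum analogue is in \cite[Section 4]{P2}; the argument here uses only simple roots. The quadratic identity in step (2) is the consistency equation for the twisted generalized Weyl algebras of Mazorchuk and Turowska (\cite{MT}). For these algebras, Hartwig (\cite{H10}) related linear recurrences to Serre relations, and Hartwig and Serganova (\cite{HS}) established the link with completely pointed modules. Liu (\cite{Liu}) constructs completely pointed modules over quantum affine algebras from Laurent polynomial solutions of the same equation. What we add is that an arbitrary $V$ gives such a solution on a box, and that one box is enough. Our proof of Theorem II A is essentially that of \cite{FHW}.

\section{Preliminaries}
Let $n\geq1$, let $\ep_1,\dots,\ep_{n+1}$ be the standard orthonormal basis of $\ZZ^{n+1}$, and put $\alpha_i=\ep_i-\ep_{i+1}$ and $Q=\bigoplus_{i=1}^n\ZZ\alpha_i$. For invertible $K$ and $m\in\ZZ$, write
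\[
[K;m]=\frac{q^mK-q^{-m}K^{-1}}{q-q^{-1}}.
\]
The algebra $\bar U=U_q(\mathfrak{gl}_{n+1})$ is generated by $E_i,F_i$ $(1\le i\le n)$ and commuting elements $\bar K_j^{\pm1}$ $(1\le j\le n+1)$. With $K_i=\bar K_i\bar K_{i+1}^{-1}$, and with $X$ standing for either $E$ or $F$, the relations are
\begin{gather}
\bar K_jE_i\bar K_j^{-1}=q^{(\ep_j,\alpha_i)}E_i,\qquad
\bar K_jF_i\bar K_j^{-1}=q^{-(\ep_j,\alpha_i)}F_i,\label{eq:K}\\
E_iF_j-F_jE_i=\delta_{ij}[K_i;0],\label{eq:EF}\\
X_iX_j=X_jX_i\qquad(|i-j|>1),\label{eq:far}\\
X_i^2X_j-(q+q^{-1})X_iX_jX_i+X_jX_i^2=0\qquad(|i-j|=1).\label{eq:serre}
\end{gather}
Its subalgebra $U=U_q(\mathfrak{sl}_{n+1})$ is generated by the $E_i,F_i,K_i^{\pm1}$. Let $U^+,U^-,H,\bar H$ be the subalgebras generated by the $E_i$, the $F_i$, the $K_i^{\pm1}$ and the $\bar K_j^{\pm1}$, respectively. Both $U$ and $\bar U$ are $Q$-graded, with $\deg E_i=\alpha_i=-\deg F_i$ and $\bar H$ in degree zero. Their components are denoted $U_\beta$ and $\bar U_\beta$. A \emph{weight module} over $U$ (resp.\ $\bar U$) is a sum of joint eigenspaces of the $K_i$ (resp.\ $\bar K_j$), with eigenvalues in $\FF^\times$.

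We use three textbook facts.
\begin{itemize}
\item[(A)] Finite-dimensional $U_q(\mathfrak{sl}_2)$-modules are completely reducible. On an irreducible one of dimension $m+1$, the eigenvalues of $K$ are $\epsilon q^m,\epsilon q^{m-2},\dots,\epsilon q^{-m}$ for a sign $\epsilon$, and $E$ kills only the first eigenspace (\cite[2.6, 2.9]{J}).
\item[(B)] We have $U=U^-HU^+$. For every $m\geq1$, the spaces $U^-/\sum_iU^-F_i^m$ and $U^+/\sum_iU^+E_i^m$ are finite-dimensional (\cite[4.21, 5.9]{J}; the second space is obtained from the first by exchanging $E_i$ and $F_i$).
\item[(C)] The algebra $U$ is left Noetherian (\cite[Section 1]{DK}; see also \cite[Chapter I.6]{BG} and \cite{VY}).
\end{itemize}
The algebra $\bar U$ is generated over $U$ by the invertible element $\bar K_1$, which normalizes $U$. By (C) and the Hilbert basis theorem for skew Laurent rings, $\bar U$ is left Noetherian too.

The root vectors are given by $E_{\alpha_i}=E_i$, $E_{-\alpha_i}=F_i$ and, for $i<j\le n$,
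\begin{equation}\label{eq:root}
\begin{aligned}
E_{\ep_i-\ep_{j+1}}&=q^{-1}E_jE_{\ep_i-\ep_j}-E_{\ep_i-\ep_j}E_j,\\
E_{\ep_{j+1}-\ep_i}&=qE_{\ep_j-\ep_i}F_j-F_jE_{\ep_j-\ep_i}.
\end{aligned}
\end{equation}
These are the elements $T_i\cdots T_{j-1}(E_j)$ and $T_i\cdots T_{j-1}(F_j)$ used in \cite{FHW}, where the $T_k$ are Lusztig's automorphisms.

The quantized Weyl algebra $A=A^q_{n+1}$ has generators $x_i,y_i,\omega_i^{\pm1}$ $(1\le i\le n+1)$. Generators with different indices commute, and
\[
\omega_ix_i=qx_i\omega_i,\qquad \omega_iy_i=q^{-1}y_i\omega_i,\qquad
y_ix_i=[\omega_i;1],\qquad x_iy_i=[\omega_i;0].
\]
Weights of $A$-modules are taken with respect to the $\omega_i$. For each $\mu\in(\FF^\times)^{n+1}$ there is a completely pointed $A$-module $M(\mu)$ with basis $e_k$, $k\in\ZZ^{n+1}$, and action
\[
\omega_ie_k=\mu_iq^{k_i}e_k,\qquad x_ie_k=e_{k+\ep_i},\qquad y_ie_k=[\mu_i;k_i]e_{k-\ep_i}.
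\]
Hayashi's homomorphism $\pi:\bar U\to A$ is defined by
\[
\pi(E_i)=x_iy_{i+1},\qquad \pi(F_i)=x_{i+1}y_i,\qquad \pi(\bar K_j)=\omega_j.
\]
The modules $M(\mu)$ show that the $\omega_j$ are algebraically independent, so $\pi$ is injective on $\bar H$.

For $i<j$ put $\Omega_{ij}=\prod_{i<k<j}(-\omega_k)$ and $\Omega_{ji}=\Omega_{ij}^{-1}$. Since $q^{-1}x_jy_j-y_jx_j=-\omega_j$ and $qx_jy_j-y_jx_j=-\omega_j^{-1}$, induction using \eqref{eq:root} gives
\begin{equation}\label{eq:piroot}
\pi(E_{\ep_i-\ep_j})=\Omega_{ij}\,x_iy_j\qquad(i\neq j).
\end{equation}

Finally, let $I$ be the two-sided ideal of $\bar U$ generated by the elements
\[
d_i=F_iE_i-[\bar K_i;1][\bar K_{i+1};0],\qquad 1\le i\le n.
\]
The relations of $A$ give $\pi(I)=0$.

\section{Classification of infinite-dimensional completely pointed modules}
Throughout this section, $V$ is an infinite-dimensional irreducible completely pointed $U$-module. Choose a nonzero weight vector $v_0$, with $K_iv_0=\lambda_iv_0$, and put $V(\beta)=U_\beta v_0$ for $\beta\in Q$. Then $K_i$ acts on $V(\beta)$ by $\lambda_iq^{(\alpha_i,\beta)}$. Different $\beta$ give different weights, since $q$ is not a root of unity. Hence $V=\bigoplus_\beta V(\beta)$ and $\dim V(\beta)\le1$. Let
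\[
S=\{\beta\in Q\mid V(\beta)\neq0\}.
\]
Replacing $v_0$ by a nonzero vector of $V(\gamma)$ replaces $S$ by $S-\gamma$.

Each $\mu_1\in\FF^\times$ determines an extension of the action to $\bar U$: put $\mu_{i+1}=\mu_i/\lambda_i$ and
\begin{equation}\label{eq:extend}
\bar K_jv=\mu_jq^{(\ep_j,\beta)}v\qquad\text{for }v\in V(\beta).
\end{equation}
Our task is to choose $\mu_1$ so that $IV=0$.

\subsection{The set of weights}
Write $U_{(i)}$ for the copy of $U_q(\mathfrak{sl}_2)$ generated by $E_i,F_i,K_i^{\pm1}$.

\begin{lemma}\label{lem:strings}
For each $i$, at least one of the following holds:
\begin{enumerate}
\item[(a)] $E_i$ or $F_i$ acts injectively on $V$;
\item[(b)] every nonzero space $L=\bigoplus_{k\in\ZZ}V(\beta+k\alpha_i)$ is a finite-dimensional irreducible $U_{(i)}$-module.
\end{enumerate}
Moreover, \textup{(a)} holds for some $i$.
\end{lemma}

\begin{proof}
Let $X$ be $E_i$ or $F_i$, and let $g$ be one of the generators of $U$. We claim that $X^{m+1}g\in UX^m$ for all $m\ge1$. If $X$ and $g$ are related by \eqref{eq:serre}, then the span $P$ of $Xg$ and $gX$ satisfies $XP\subseteq PX$, which proves the claim. Otherwise $Xg\in\FF gX+H$, and the claim follows from $XH=HX$. Thus the vectors killed by some power of $X$ form a submodule, and $X$ is either injective or locally nilpotent.

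Suppose that (a) fails for $i$. For a weight vector $v$, the module $U_{(i)}v$ is spanned by the vectors $F_i^rE_i^sv$, and only finitely many of these are nonzero. By (A), $L$ is a direct sum of finite-dimensional irreducible $U_{(i)}$-modules. On each summand, $K_i$ has an eigenvalue in $\{\pm1,\pm q\}$. But the eigenvalues of $K_i$ on $L$ are simple and lie in one coset of $q^{2\ZZ}$, which contains at most one of these four numbers. So there is only one summand, and (b) holds.

If (a) failed for every $i$, then (B) would show first that $U^+v_0$ is finite-dimensional, and then that $V=U^-U^+v_0$ is finite-dimensional.
\end{proof}

\begin{proposition}\label{prop:box}
Every finite subset of $Q$ has a translate contained in $S$.
\end{proposition}

\begin{proof}
Consider the monoid $C=\{\gamma\in Q\mid S+\gamma\subseteq S\}$ and the group $G=C-C$. As $0\in S$, we have $C\subseteq S$. We first show that $G=Q$.

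If (a) holds for $j$, then $\alpha_j$ or $-\alpha_j$ lies in $C$, so $\alpha_j\in G$. If (b) holds for $j$, let $s_j\beta=\beta-(\alpha_j,\beta)\alpha_j$. By (A), we have $\lambda_j=\pm q^m$ for some $m\in\ZZ$, and $S$ is invariant under the involution $\beta\mapsto s_j\beta-m\alpha_j$. Thus $s_jS$ is a translate of $S$, which gives $s_jC=C$ and $s_jG=G$. In this case $\alpha_i\in G$ and $|i-j|=1$ imply $\alpha_j=s_j\alpha_i-\alpha_i\in G$. Starting from an index satisfying (a) and moving along the Dynkin diagram, we obtain $G=Q$.

Now let $B\subset Q$ be finite. Write each $\beta\in B$ as $\beta'-\beta''$ with $\beta',\beta''\in C$, and put $\gamma=\sum_{\beta\in B}\beta''$. Then $\gamma+B\subseteq C\subseteq S$.
\end{proof}

\subsection{Casimir elements}
An element of degree zero acts on each nonzero $V(\beta)$ by a scalar. We regard it as a function on $S$, denoted by the same symbol. Put
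\[
t_i=(q-q^{-1})^2F_iE_i,\qquad c_i=t_i+qK_i+q^{-1}K_i^{-1}.
\]
Thus $c_i$ is the Casimir element of $U_{(i)}$, and it commutes with $E_i$ and $F_i$.

\begin{lemma}\label{lem:equations}
Whenever the arguments lie in $S$, we have
\begin{align}
c_i(\beta+\alpha_j)&=c_i(\beta)&&(|i-j|\neq1),\label{eq:const}\\
c_i(\beta+2\alpha_j)+c_i(\beta)&=(q+q^{-1})\,c_i(\beta+\alpha_j)&&(|i-j|=1).\label{eq:rec}
\end{align}
If $i\ne j$ and $\beta$, $\beta+\alpha_i$, $\beta+\alpha_j$, $\beta+\alpha_i+\alpha_j$ lie in $S$, then
\begin{equation}\label{eq:square}
t_i(\beta)\,t_j(\beta)=t_i(\beta+\alpha_j)\,t_j(\beta+\alpha_i).
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:strings} and (A), we can choose $X\in\{E_j,F_j\}$ which gives a bijection between $V(\gamma)$ and $V(\gamma+\alpha_j)$ whenever both are nonzero. If $|i-j|\neq1$, then $X$ commutes with $c_i$, and \eqref{eq:const} follows. If $|i-j|=1$, then
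\[
X^2u-(q+q^{-1})XuX+uX^2=0
\]
holds for $u=K_i^{\pm1}$ by \eqref{eq:K}. It also holds for $u=F_iE_i$, because $X$ commutes with one factor and satisfies \eqref{eq:serre} with the other. Hence it holds for $u=c_i$. Applying it to $V(\beta)$ if $X=E_j$, or to $V(\beta+2\alpha_j)$ if $X=F_j$, gives \eqref{eq:rec}.

For two maps in opposite directions between one-dimensional spaces, both composites are the same scalar. So the following elements have the same value, the first at $\beta$ and the second at $\gamma=\beta+\alpha_i+\alpha_j$:
\[
(F_iF_j)(E_iE_j)=(F_iE_i)(F_jE_j),\qquad (E_iE_j)(F_iF_j)=(E_iF_i)(E_jF_j).
\]
For the same reason, $(E_lF_l)(\gamma)=(F_lE_l)(\gamma-\alpha_l)$ for $l=i,j$. This proves \eqref{eq:square}.
\end{proof}

We now solve these equations on the box $B_N=\{\sum_ik_i\alpha_i\in Q\mid |k_i|\le N\text{ for all }i\}$.

\begin{proposition}\label{prop:local}
Suppose that $N\geq1$ and $B_N\subseteq S$. Then there is an extension \eqref{eq:extend} for which $d_1,\dots,d_n$ vanish on $B_N$.
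\end{proposition}

\begin{proof}
In this proof all functions are restricted to $B_N$. Expanding the definition of $d_i$ gives
\begin{equation}\label{eq:d}
(q-q^{-1})^2d_i=c_i-q\bar K_i\bar K_{i+1}-(q\bar K_i\bar K_{i+1})^{-1}.
\end{equation}
Say that a function $f$ has \emph{$j$-degree} $r$ if $f(\beta+\alpha_j)=q^rf(\beta)$ whenever both sides are defined. For example, $K_i$ has $j$-degree $(\alpha_i,\alpha_j)$.

It suffices to find nowhere vanishing functions $a_1,\dots,a_n$ such that $a_1$ has $j$-degree $\delta_{j2}$ for every $j$, and
\begin{equation}\label{eq:goal}
c_i=a_i+a_i^{-1}\quad(i\le n),\qquad a_{i+1}=a_iK_i^{-1}K_{i+1}^{-1}\quad(i<n).
\end{equation}
Indeed, choose $\mu_1$ with $q\mu_1^2\lambda_1^{-1}=a_1(0)$. Then $a_1=q\bar K_1\bar K_2$, as both sides have the same degrees and the same value at $0$. Now \eqref{eq:goal} gives $a_i=q\bar K_i\bar K_{i+1}$ for all $i$, and \eqref{eq:d} gives $d_i=0$.

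If $n=1$, then $c_1$ is constant by \eqref{eq:const}, and we take for $a_1$ a root of $z^2-c_1z+1$. Let $n\geq2$. The recurrence \eqref{eq:rec} has the distinct characteristic roots $q$ and $q^{-1}$. Solving it on each line of the box gives unique decompositions
\begin{align*}
c_i&=a_i+b_i&&(i<n),&&\text{with $a_i,b_i$ of $(i+1)$-degrees $1,-1$},\\
c_i&=a_i'+b_i'&&(i>1),&&\text{with $a_i',b_i'$ of $(i-1)$-degrees $-1,1$}.
\end{align*}
By \eqref{eq:const} and uniqueness on each line, $a_i,b_i,a_i',b_i'$ have $l$-degree $0$ whenever $|i-l|\neq1$.

Fix $i<n$ and put $j=i+1$. We have
\[
t_i=(a_i-q^{-1}K_i^{-1})+(b_i-qK_i),\qquad
t_j=(b_j'-q^{-1}K_j^{-1})+(a_j'-qK_j).
\]
The two summands of $t_i$ have $j$-degrees $1,-1$, and those of $t_j$ have $i$-degrees $1,-1$. On substituting in \eqref{eq:square}, the mixed products cancel. Dividing by $1-q^{-2}$ leaves
\[
(qa_i-K_i^{-1})(qb_j'-K_j^{-1})=(b_i-qK_i)(a_j'-qK_j)
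\]
at all points with $k_i,k_j<N$. Equivalently,
\begin{multline*}
q^2(a_ib_j'-K_iK_j)-q(a_iK_j^{-1}-a_j'K_i)\\
-q(b_j'K_i^{-1}-b_iK_j)+(K_i^{-1}K_j^{-1}-b_ia_j')=0.
\end{multline*}
Fix all coordinates other than $k_i,k_j$. By their degrees, the four expressions in parentheses are constant multiples of
\[
q^{k_i+k_j},\qquad q^{k_i-k_j},\qquad q^{-k_i+k_j},\qquad q^{-k_i-k_j},
\]
respectively. These functions are linearly independent on $\{-1,0\}^2$, because $q\ne q^{-1}$. So all four expressions vanish on $B_N$. The first three give
\[
a_ib_i=1,\qquad a_j'b_j'=1,\qquad a_j'=a_iK_i^{-1}K_j^{-1}.
\]
If $j<n$, the last formula shows that $a_j'$ has $(j+1)$-degree $1$. Its inverse $b_j'$ then has $(j+1)$-degree $-1$, and uniqueness gives $a_j'=a_j$. Putting $a_n=a_n'$, we obtain \eqref{eq:goal}.
\end{proof}

\subsection{The relations on the whole module}
The next lemma lets us pass from simple roots to all roots. It is the usual reduction of words, as in \cite[Lemma 3.2]{H06} and \cite[Section 3]{FHW}.

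\begin{lemma}\label{lem:zero}
We have $\bar U_0\subseteq\bar H+I$. Consequently $\bar U_0\cap\ker\pi\subseteq I$.
\end{lemma}

\begin{proof}
By \eqref{eq:K} and \eqref{eq:EF}, $\bar U_0$ is spanned as a left $\bar H$-module by the words $F_{i_1}\cdots F_{i_l}E_{j_1}\cdots E_{j_l}$ in which $(j_1,\dots,j_l)$ is a permutation of $(i_1,\dots,i_l)$. If $l>0$, commute $F_{i_l}$ to the right until it meets the first $E_{i_l}$. Modulo $I$, this pair is an element of $\bar H$, which can be moved to the left by \eqref{eq:K}. Induction on $l$ proves the first claim. The second follows because $\pi(I)=0$ and $\pi$ is injective on $\bar H$.
\end{proof}

\begin{mainthmi}
The action of $U$ on $V$ extends to $\bar U$ in such a way that $IV=0$ and
\[
E_{\ep_j-\ep_i}E_{\ep_i-\ep_j}\cdot v=[\bar K_i;1][\bar K_j;0]\cdot v
\]
for all $v\in V$ and all $i\neq j$.
\end{mainthmi}

\begin{proof}
As a left ideal, $I$ is generated by the elements $d_iu$ with $u\in\bar U$ homogeneous. Since $\bar U$ is left Noetherian, finitely many of them suffice, say $d_{i_1}u_1,\dots,d_{i_r}u_r$. Choose $N\geq1$ such that $B_N$ contains the degrees of $u_1,\dots,u_r$. These choices do not involve $V$.

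By Proposition \ref{prop:box}, we may choose $v_0$ so that $B_N\subseteq S$. Extend the action as in Proposition \ref{prop:local}. Each $u_sv_0$ lies in some $V(\beta)$ with $\beta\in B_N$, so $d_{i_s}u_sv_0=0$. Hence $Iv_0=0$. As $I$ is a two-sided ideal,
\[
IV=I\bar Uv_0=Iv_0=0.
\]

For $i\neq j$, the element $\Omega_{ij}$ involves neither $\omega_i$ nor $\omega_j$. So \eqref{eq:piroot} gives
\[
\pi(E_{\ep_j-\ep_i}E_{\ep_i-\ep_j})=x_jy_ix_iy_j=[\omega_i;1][\omega_j;0].
\]
By Lemma \ref{lem:zero}, the element $E_{\ep_j-\ep_i}E_{\ep_i-\ep_j}-[\bar K_i;1][\bar K_j;0]$ lies in $I$, and therefore kills $V$.
\end{proof}

\section{Construction from the quantized Weyl algebra}
In this section we decompose the modules $\pi^*W$, and then find each module of Section 2 among the summands.

\begin{mainthmiia}
If $W$ is an irreducible completely pointed $A$-module, then $\pi^*W$ is a direct sum of pairwise non-isomorphic $\bar U$-modules, each of which is irreducible and completely pointed over both $\bar U$ and $U$.
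\end{mainthmiia}

\begin{proof}
Decompose $W=\bigoplus_\xi W^\xi$ into the nonzero eigenspaces of the central element $\bar K_1\cdots\bar K_{n+1}$ of $\bar U$. These are pairwise non-isomorphic completely pointed $\bar U$-modules. It remains to show that each is completely pointed and irreducible over $U$.

By its relations, $A$ is spanned as a left $\pi(\bar H)$-module by the monomials
\[
z^k=\prod_{k_i>0}x_i^{k_i}\prod_{k_i<0}y_i^{-k_i},\qquad k\in\ZZ^{n+1},
\]
and $z^k$ multiplies the eigenvalue of $\omega_i$ by $q^{k_i}$. Let $w,w'\in W^\xi$ be nonzero weight vectors for the $\omega_i$. Since $W=Aw$, the vector $w'$ is a multiple of a single $z^kw$. As both vectors lie in $W^\xi$, we have $\sum_ik_i=0$, that is, $k\in Q$.

The eigenvalues of $K_i$ on $w$ and $w'$ differ by the factor $q^{(\alpha_i,k)}$, so they agree for all $i$ only if $k=0$. Thus $W^\xi$ is completely pointed over $U$, with the same weight vectors. Moreover, $z^k$ is a product of elements $x_iy_j$ with $i\neq j$. By \eqref{eq:piroot}, the corresponding product of root vectors sends $w$ to a nonzero multiple of $w'$. So every nonzero weight vector generates $W^\xi$ over $U$. Every nonzero submodule contains such a vector, and hence $W^\xi$ is irreducible.
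\end{proof}

The last proof uses the principle, going back to Lemire (\cite{Le}), that an irreducible weight module is determined by the action of the degree zero subalgebra on one weight space.

\begin{mainthmiib}
For every infinite-dimensional irreducible completely pointed $U$-module $V$, there is an irreducible completely pointed $A$-module $W$ such that $V$ is isomorphic to a direct summand of $\pi^*W$.
\end{mainthmiib}

\begin{proof}
Extend the action on $V$ as in Theorem I, and let $v\ne0$ be a weight vector, of weight $\mu\in(\FF^\times)^{n+1}$. Every proper submodule of $Ae_0\subseteq M(\mu)$ is spanned by vectors $e_k$ with $k\neq0$. So the sum of the proper submodules is proper, and the quotient $W$ of $Ae_0$ by this sum is irreducible and completely pointed. Let $w$ be the image of $e_0$, and let $V'$ be the irreducible summand of $\pi^*W$ containing $w$.

Consider the submodule $D=\bar U\cdot(v,w)$ of $V\oplus V'$. Both $V$ and $V'$ are killed by $I$, and both $v$ and $w$ have weight $\mu$. By Lemma \ref{lem:zero}, the $\mu$-weight space of $D$ is
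\[
\bar U_0\cdot(v,w)=\FF\,(v,w).
\]
Thus $D$ contains neither $(v,0)$ nor $(0,w)$. Since $V$ and $V'$ are irreducible, $D$ meets each of them trivially and projects onto each of them. Hence $V\cong D\cong V'$.
\end{proof}

\end{document}
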